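\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}

\title{Leray Solutions as the Incompressible Limit\\ of Nonlinear Discrete Velocity Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the incompressible Navier--Stokes limit of the discrete Boltzmann equation on arbitrary time intervals, in every dimension, for entropy solutions whose initial relative entropy is $O(\e^2)$. The data need not be smooth, small or well prepared. The model is only required to admit no contact discontinuity adjacent to the reference Maxwellian. Along subsequences, the fluctuations converge strongly to Leray solutions. Velocity averaging is replaced by the Loomis--Whitney inequality. The result is uniform under a truncation of the collision rate at high density, for which global solutions always exist. In dimensions one and two we also construct global solutions of the untruncated equation for large regular fluctuations. As applications, we obtain Leray solutions of the classical three-dimensional equations from a gas with 27 velocities, and we show that the limit fails for the planar Broadwell model.
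\end{abstract}

\section{Introduction and Main results}

\subsection{Introduction}

For the Boltzmann equation, the passage to incompressible fluid mechanics is understood for all times and for all data allowed by the entropy. Following the program of Bardos, Golse and Levermore \cite{BGL2}, Golse and Saint-Raymond \cite{GS1,GS2} proved that renormalized solutions converge to Leray solutions. Their compactness comes from velocity averaging, which is unavailable when the gas has finitely many velocities. For such gases a generalized Navier--Stokes system was derived formally in \cite{BGL1}. Bellouquid \cite{B1} justified it for short times and for smooth, strongly prepared data. The purpose of this paper is to prove the discrete counterpart of the theorem of Golse and Saint-Raymond.

Let $v_1,\dots,v_m\in\R^n$, and let $\e\in(0,1]$ be the Knudsen number. The densities $F_i(t,x)\ge0$, $x\in\R^n$, solve
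\begin{equation}\label{dvm}
\e\partial_tF_i+v_i\cdot\nabla F_i=\frac1{\e\alpha_i}\sum_{j,k,l}A_{ijkl}(F_kF_l-F_iF_j),\qquad i=1,\dots,m.
\end{equation}
Here $\alpha_i>0$, and the rates $A_{ijkl}\ge0$ are invariant under $i\leftrightarrow j$, $k\leftrightarrow l$ and $(i,j)\leftrightarrow(k,l)$. A \emph{collision} is a quadruple $c=(i,j,k,l)$ with $A_c>0$. For $\phi\in\R^m$ put $\delta_c\phi=\phi_k+\phi_l-\phi_i-\phi_j$.

\begin{definition}
The space of collision invariants is $N=\{\phi:\delta_c\phi=0\text{ for all }c\}$. An absolute Maxwellian is a constant vector $M>0$ with $M_iM_j=M_kM_l$ for all collisions.
\end{definition}

Fix such an $M$, and set
\[
G_i=F_i/M_i,\qquad w_i=\alpha_iM_i,\qquad B_c=A_cM_iM_j,\qquad D_i=\e\partial_t+v_i\cdot\nabla.
\]
Products and functions of vectors are taken componentwise, $(v\cdot\nabla\phi)_i=v_i\cdot\nabla\phi_i$, and $|\cdot|$ is the maximum norm over the indices $i$ or $c$. We write $\la\phi\ra=\sum_iw_i\phi_i$ and $(\phi,\psi)=\int\la\phi\psi\ra\,dx$. The associated $L^2$ norm is $\|\cdot\|$, and $\|\cdot\|_s$ is the norm of $H^s(\R^n)$.

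We study the family of equations
\begin{equation}\label{eq}
D_iG_i=\frac\theta\e\,Q_i(G),\qquad Q_i(G)=\frac1{w_i}\sum_{j,k,l}B_c(G_kG_l-G_iG_j),\qquad\theta=\min\Big(1,\frac K{|G|}\Big),
\end{equation}
where $2\le K\le\infty$. For $K=\infty$ we have $\theta=1$, and \eqref{eq} is exactly \eqref{dvm}. A finite $K$ is a truncation in the spirit of \cite{DL}, which acts only where some density exceeds $KM_i$.

We have $Q(1+\e g)=-\e Lg+\e^2Q(g)$, where
\begin{equation}\label{L}
\la\psi L\phi\ra=\frac14\sum_cB_c\,\delta_c\psi\,\delta_c\phi.
\end{equation}
Thus $L$ is symmetric and nonnegative with kernel $N$, and $Q$ takes values in $N^\perp$. Let $P$ be the orthogonal projection onto $N$, let $P^\perp=1-P$, and let $L^{-1}$ be the inverse of $L$ on $N^\perp$. Finally put
\[
h(z)=z\log z-z+1,\qquad H(G)=\int\la h(G)\ra\,dx,\qquad\Delta_c=\sqrt{G_kG_l}-\sqrt{G_iG_j}.
\]

\begin{definition}\label{def}
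An entropy solution of \eqref{eq} is a nonnegative $G\in C([0,T],L^1_{\rm loc})$ such that:
\begin{enumerate}
\item[(i)] $H(G(t))+\e^{-2}\int_0^t\!\int\theta\sum_cB_c\Delta_c^2\le H(G(0))<\infty$ for every $t$;
\item[(ii)] $D_i\beta(G_i)=\e^{-1}\beta'(G_i)\theta Q_i(G)$ in $\mathcal D'$ whenever $\beta\in C^1$ and $\beta'$ has compact support;
\item[(iii)] $\e\partial_t\la\phi G\ra+\nabla\cdot\la v\phi G\ra=0$ in $\mathcal D'$ for all $\phi\in N$.
\end{enumerate}
\end{definition}

By (i), the right side of (ii) is locally integrable. Condition (i) is implied by the usual $H$-theorem, since $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$. We use two fluctuations:
\begin{equation}\label{fluct}
g_\e=\frac{G_\e-1}\e,\qquad\gamma_\e=\frac{2(\sqrt{G_\e}-1)}\e,\qquad g_\e=\gamma_\e+\frac\e4\gamma_\e^2.
\end{equation}

\subsection{Main results}

The generalized Navier--Stokes system of \cite{BGL1,B1} reads, in the present variables,
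\begin{equation}\label{NS}
g\in X,\qquad\partial_tg+\tfrac12\Pi\,v\cdot\nabla(g^2)=\Pi\,v\cdot\nabla L^{-1}(v\cdot\nabla g).
\end{equation}
Here $X=\{\phi\in L^2(\R^n,N):P(v\cdot\nabla\phi)=0\}$ expresses incompressibility. The orthogonal projection $\Pi$ of $L^2(\R^n,\R^m)$ onto $X$ is a Fourier multiplier. Put
\[
\fa(\phi,\chi)=(v\cdot\nabla\phi,L^{-1}v\cdot\nabla\chi),\qquad\fb(\phi,\chi)=\tfrac12(\phi^2,v\cdot\nabla\chi).
\]
A \emph{weak solution} of \eqref{NS} is a weakly continuous $g:[0,T]\to X$, with $v\cdot\nabla g\in L^2((0,T)\times\R^n)$, such that
\begin{equation}\label{weak}
(g(t),\chi)-(g(0),\chi)=\int_0^t[\fb(g,\chi)-\fa(g,\chi)]\qquad\text{for all }\chi\in X\cap H^\infty.
\end{equation}

Our hypothesis on the model is the following.
\begin{itemize}
\item[(S)] If $G\in[0,\infty)^m$ satisfies $G_iG_j=G_kG_l$ for all collisions, and the velocities $\{v_i:G_i\ne1\}$ lie in an affine hyperplane, then $G=1$.
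\end{itemize}
If $G^*$ violates (S) with the hyperplane $v\cdot\xi=\lambda$, then the function equal to $G^*$ for $\xi\cdot x>\lambda t/\e$ and to $1$ elsewhere solves \eqref{eq} without producing entropy. So (S) excludes contact discontinuities adjacent to $M$. Taking $G=e^\phi$ shows that (S) implies the condition of Shizuta and Kawashima \cite{SK}:
\begin{itemize}
\item[(SK)] If $\phi\in N$ and the velocities $\{v_i:\phi_i\ne0\}$ lie in an affine hyperplane, then $\phi=0$.
\end{itemize}
Under (SK), $|\xi||\phi|\le C|(v\cdot\xi)\phi|$ on $N$. Hence $\|\nabla g\|^2\le C\fa(g,g)$, and weak solutions belong to $L^2(0,T;H^1)$.

\begin{theorem}\label{T1}
{\rm(i)} Let $K<\infty$. Every datum $G(0)\ge0$ of finite entropy gives rise to a global entropy solution of \eqref{eq}.

{\rm(ii)} Let $K=\infty$, $n\le2$, $s>n/2$, and assume {\rm(SK)}. For every $R>0$ there are $\e_R,C_R>0$ with the following property. If $\e\le\e_R$ and $\|g_\e(0)\|_s\le R$, then \eqref{eq} has a unique solution with $g_\e\in C([0,\infty),H^s)$. It is an entropy solution, and $\sup_{t\ge0}\|g_\e(t)\|_s\le C_R$.
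\end{theorem}

The next theorem is the main result. From now on $\e\to0$ along a sequence.

\begin{theorem}\label{T2}
Assume {\rm(S)}. Let $n\ge1$, $T<\infty$ and $K_\e\in[2,\infty]$ be arbitrary. Let $G_\e$ be entropy solutions of \eqref{eq} on $[0,T]$ with
\begin{equation}\label{E0}
\limsup_{\e\to0}\e^{-2}H(G_\e(0))\le E_0<\infty.
\end{equation}
Then, along a subsequence, $g_\e(0)$ converges in $\mathcal D'$ to some $g^{\rm in}\in L^2$, and
\[
\gamma_\e\to g\ \text{ strongly in }L^2(0,T;L^2_{\rm loc}),\qquad g_\e\to g\ \text{ strongly in }L^2(0,T;L^1_{\rm loc}).
\]
The limit is a weak solution of \eqref{NS} with $g(0)=\Pi g^{\rm in}$, and
\begin{equation}\label{leray}
\tfrac12\|g(t)\|^2+\int_0^t\fa(g,g)\le E_0,\qquad0\le t\le T.
\end{equation}
If the $G_\e$ are global, one subsequence serves for all $T$.
\end{theorem}

As in \cite{BGL2}, the data \emph{converge entropically} to $U_0\in X$ if $g_\e(0)\to U_0$ in $\mathcal D'$ and $\e^{-2}H(G_\e(0))\to\frac12\|U_0\|^2$. Then \eqref{leray} holds with $E_0=\frac12\|U_0\|^2$, which is Leray's energy inequality. Every $U_0\in X$ is obtained in this way from $G_\e(0)=1+\e U_0\one_{|U_0|\le\e^{-1/2}}$.

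\begin{theorem}\label{T3}
Let $G_\e$ be entropy solutions on $[0,T]$ whose data converge entropically to $U_0\in X$. Assume one of the following.
\begin{enumerate}
\item[\rm(a)] The model is arbitrary, and \eqref{NS} has a weak solution $U\in L^\infty(0,T;H^s)$, $s>n/2+1$, with $U(0)=U_0$.
\item[\rm(b)] Condition {\rm(S)} holds and $n\le2$. In this case \eqref{NS} has exactly one weak solution $U$ with $U(0)=U_0$.
\end{enumerate}
Then $\sup_{t\le T}\|\gamma_\e(t)-U(t)\|\to0$.
\end{theorem}

For fixed $\e$ and a fixed datum, the entropy bound makes the solutions $G^K$ constructed in Theorem \ref{T1}(i) relatively weakly compact in $L^1_{\rm loc}([0,\infty)\times\R^n)$. We call their limit points as $K\to\infty$ \emph{generalized solutions} of \eqref{dvm}. They exist for all data of finite entropy.

\begin{corollary}\label{cor}
A generalized solution coincides with the bounded solution of \eqref{dvm} as long as the latter exists. Under {\rm(S)} and \eqref{E0}, the fluctuations $g_\e$ of any generalized solutions converge, along a subsequence, strongly in $L^1_{\rm loc}([0,\infty)\times\R^n)$ to a global weak solution of \eqref{NS} satisfying $g(0)=\Pi g^{\rm in}$ and \eqref{leray}.
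\end{corollary}

We now compare these statements with earlier work. The rigorous results of \cite{BGL1,B2} lead to the linearized system. The diffusive limits of Lions and Toscani \cite{LT} and of Donatelli and Marcati \cite{DM} concern systems without acoustic part, so no incompressibility constraint appears. For BGK-type models with finitely many velocities, Navier--Stokes limits are proved in \cite{JY,BN,Bi,Gu}, in each case for smooth flows. We know of no earlier derivation of Leray solutions from a discrete Boltzmann equation in dimension $n\ge2$. Theorem \ref{T1}(ii) is a discrete analogue of the two-dimensional result of Gallagher and Tristani \cite{GT}.

The main difficulty is to show that $\gamma_\e^2$ does not concentrate. By (S), a state which is close to equilibrium but far from $M$ deviates from $M$ in $n+1$ components with independent characteristic directions. The entropy production shows that each deviation is confined to a thin family of characteristics. The Loomis--Whitney inequality \cite{LW} then shows that these families overlap in a much smaller set. This gives a gain of integrability from $2$ to $2+2/n$ at all bounded densities, vacuum included, and it is the new step. Transversality has been used for other a priori estimates by Tartar \cite{Ta} and Serre \cite{Se}. We take the moment method from \cite{BGL1,BGL2}, the square-root fluctuation from \cite{GS2}, the relative entropy argument with a defect from \cite{LM}, and the use of the RAGE theorem for sound waves from \cite{Fe}.

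\begin{remark}
Hypothesis (1.9) of \cite{B1} asks that the leading part of the data converge in a Sobolev space while its gradient is $O(\e)$. On $\R^n$ this forces the limiting datum to vanish. The convergence theorem of \cite{B1} is therefore the case $U=0$ of Theorem \ref{T3}(a), followed by interpolation with the uniform $H^s$ bound proved there.
\end{remark}

\begin{remark}
Condition (S) enters the proof of Theorem \ref{T2} only through Lemma \ref{Lx}, whose conclusion follows from any uniform $H^s$ bound with $s>n/2$. By \cite[Theorem 1]{B1}, data bounded in $H^s$ have such a bound on some interval $[0,T_0]$. On that interval Theorem \ref{T2} thus holds for every model, without preparation of the data. This also provides, locally in time, the solution $U$ of Theorem \ref{T3}(a) for every $U_0\in X\cap H^s$.
\end{remark}

\begin{remark}
We do not claim that the untruncated equation has a global entropy solution for every datum, nor that generalized solutions satisfy \eqref{dvm} in $\mathcal D'$. Theorem \ref{T2} covers every entropy solution of \eqref{dvm} that exists. For finite $K_\e$, and in Corollary \ref{cor}, no existence assumption is needed.
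\end{remark}

Section 2 contains the basic estimates and the proof of Theorem \ref{T1}. The limit is carried out in Section 3. Section 4 treats the Carleman and Broadwell models and shows that (S) cannot be dropped from Theorem \ref{T2}. Section 5 derives the classical Navier--Stokes equations.

\section{Uniform existence}

\subsection{Estimates}

We omit the index $\e$ when possible, and set
\begin{gather*}
y=\sqrt G-1=\frac{\e\gamma}2,\qquad q_c=\frac{2\sqrt\theta\,\Delta_c}{\e^2},\qquad\Omega=\{|y|>2/5\},\\
\Phi_c(\phi)=\tfrac14\delta_c(\phi^2)-\tfrac12(\phi_k\phi_l-\phi_i\phi_j).
\end{gather*}
Note that $\theta=1$ outside $\Omega$, and $\theta\ge(1+|y|)^{-2}$ everywhere. Squaring the relation $\phi_k+\phi_l=\phi_i+\phi_j$ gives
\begin{equation}\label{Phi}
\Phi_c(\phi)=\tfrac12\delta_c(\phi^2)\qquad\text{for }\phi\in N.
\end{equation}

\begin{lemma}\label{Lbasic}
Every entropy solution satisfies
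\begin{gather}
\tfrac14\|\gamma(t)\|^2\le\e^{-2}H(G(t))\le\e^{-2}H(G(0))-\tfrac14\int_0^t\!\!\int\sum_cB_cq_c^2,\label{ent}\\
|\delta\gamma|\le C\e(|q|+|\gamma|^2),\qquad\e^{-1}\delta_cg_\e=q_c+\Phi_c(\gamma)+O(|\gamma|^2\one_\Omega).\label{delta}
\end{gather}
Moreover, if $\zeta\in C^1(\R)$ and $\zeta'=0$ outside $[-\frac12,\frac12]$, then
\begin{equation}\label{ren}
D_i\zeta(y_i)=\zeta'(y_i)(\e p_i+\e^3r_i),\qquad p_i=\frac1{2w_i}\sum_{j,k,l}B_c\sqrt{\theta G_j}\,q_c,
\end{equation}
where $|p_i|\le C(1+|y|)|q|$ and $0\le r_i\le C|q|^2$. The constants depend only on the model.
\end{lemma}

\begin{proof}
Estimate \eqref{ent} follows from Definition \ref{def}(i) and $h(z)\ge(\sqrt z-1)^2$. Next,
\[
2\e^{-2}\Delta_c=\e^{-1}\delta_c\gamma+\tfrac12(\gamma_k\gamma_l-\gamma_i\gamma_j).
\]
The left side equals $q_c$ outside $\Omega$. On $\Omega$ we have $\e^{-1}\le C|\gamma|$, so both it and $q_c$ are $O(|\gamma|^2)$. With \eqref{fluct} this gives \eqref{delta}. Finally,
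\[
\theta(G_kG_l-G_iG_j)=\e^2\sqrt{\theta G_iG_j}\,q_c+\tfrac14\e^4q_c^2.
\]
Definition \ref{def}(ii) with $\beta(z)=\zeta(\sqrt z-1)$ yields \eqref{ren}, where $r_i=(8w_i\sqrt{G_i})^{-1}\sum_{j,k,l}B_cq_c^2$ on $\{|y_i|\le\frac12\}$ and $r_i=0$ elsewhere.
\end{proof}

For complex vectors write $\la f,f'\ra=\la f\overline{f'}\ra$. By \cite[Theorem 1.1]{SK}, condition (SK) provides a bounded measurable family of real skew-adjoint matrices $\mathcal K(\omega)$, $\omega\in S^{n-1}$, and $c_0>0$, such that
\begin{equation}\label{comp}
{\rm Re}\,\la\mathcal K(\omega)(v\cdot\omega)f,f\ra+\la Lf,f\ra\ge c_0|f|^2.
\end{equation}
With $\hat f$ the Fourier transform in $x$, put
\[
\nu=\frac{|\xi|^2}{1+\e^2|\xi|^2},\qquad\mathcal I(f)=\frac{\e|\xi|}{1+\e^2|\xi|^2}\,\la{\rm i}\mathcal K(\xi/|\xi|)\hat f,\hat f\ra.
\]

\begin{lemma}\label{Lcomp}
Assume {\rm(SK)}. If $\e\partial_tf+v\cdot\nabla f=\Sigma$, then $|\mathcal I(f)|\le C|\hat f|^2$ and
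\[
\partial_t\mathcal I(f)\ge c_0\nu|\hat f|^2-C\big(|\hat\Sigma|^2+\e^{-2}|P^\perp\hat f|^2\big).
\]
\end{lemma}

\begin{proof}
The first bound is clear. Since ${\rm i}\mathcal K$ is self-adjoint,
\[
\partial_t\mathcal I(f)=2\nu\,{\rm Re}\,\la\mathcal K(v\cdot\omega)\hat f,\hat f\ra+O(\sqrt\nu\,|\hat\Sigma||\hat f|),\qquad\omega=\xi/|\xi|.
\]
We conclude by \eqref{comp}, Young's inequality and $\nu\le\e^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

(i) For $K<\infty$ the map $G\mapsto\theta Q(G)$ is globally Lipschitz on $[0,\infty)^m$, and $\theta Q_i(G)+CKG_i\ge0$. Add $CKG_i/\e$ to both sides of \eqref{eq}, integrate along characteristics, and iterate in $L^1$ on cones of dependence. This gives a unique global nonnegative mild solution in $C([0,\infty),L^1_{\rm loc})$, which depends continuously on the datum in $L^1_{\rm loc}$. Each $G_i$ is absolutely continuous on almost every characteristic, so conditions (ii) and (iii) of Definition \ref{def} hold.

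To obtain the entropy inequality, clip the components of the datum to $[1/R,R]$ for $|x|<R$, and replace them by $1$ elsewhere. This does not increase $H$. On bounded time intervals, the resulting solution is bounded above and away from zero, and equals $1$ outside a compact set. The $H$-theorem then follows from the chain rule. We let $R\to\infty$ and apply Fatou's lemma.

(ii) The function $g=g_\e$ solves $\e\partial_tg+v\cdot\nabla g=-\e^{-1}Lg+Q(g)$. Since $H^s$ is an algebra, there is a unique local solution, which continues as long as $\|g\|_s$ is bounded. We work on an interval starting at $0$ on which $\e|g|\le\frac12$. There $G$ is an entropy solution by the chain rule. Below, $C_R$ and $c_1>0$ denote constants independent of $\e$ and of the interval. By \eqref{ent}, $\|g(t)\|^2+\int\|q\|^2dt\le C_R$.

The function $f=\e^{-1}\log G$ satisfies $|D_if_i|\le C|q|$ and $|P^\perp f|\le C|\delta f|\le C\e|q|$. Also $|f|$ is comparable to $|g|$, and $\|f\|_s\le C\|g\|_s$. Lemma \ref{Lcomp} gives
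\begin{equation}\label{d}
\int d(t)\,dt\le C_R,\qquad\text{where }d(t)=\int\nu|\hat f|^2d\xi.
\end{equation}
Since $Q(g)\in N^\perp$, we have, as in \cite{B1},
\[
\partial_t\la\hat g,\hat g\ra+c_1\e^{-2}|P^\perp\hat g|^2\le C|\widehat{Q(g)}|^2.
\]
By Lemma \ref{Lcomp}, for a small fixed $\eta>0$ the quantity $E=\la\hat g,\hat g\ra-\eta\mathcal I(g)$ is comparable to $|\hat g|^2$ and satisfies $\partial_tE+c_1\nu E\le C|\widehat{Q(g)}|^2$. Put $Z=3+\int(1+|\xi|^2)^sE\,d\xi$. We have $\nu\ge\frac12$ for $|\xi|\ge1$, and the remaining frequencies are controlled by $\|g\|\le C_R$. With $\|Q(g)\|_s\le C\|g\|_{L^\infty}\|g\|_s$, and a smaller $c_1$, we get
\[
Z'+c_1Z\le C_R+C\|g\|_{L^\infty}^2Z.
\]

Following Brezis and Gallou\"et \cite{BG}, split $\int|\hat f|\,d\xi$ at $|\xi|=r<1$ and at $|\xi|=\rho=(Z/r^n)^{1/(2s-n)}$. If $\rho\le1/\e$, the Cauchy--Schwarz inequality and $n\le2$ give
\[
\|g\|_{L^\infty}^2\le C_Rr^n+Cd(t)\int_{r<|\xi|<\rho}\frac{d\xi}{|\xi|^2}+C\rho^{n-2s}Z\le C_Rr^n+C(r)\,d(t)\log Z.
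\]
Fix $r$ small in terms of $R$. Then
\[
Z'+\tfrac12c_1Z\le C_R+C_R\,d(t)\,Z\log Z.
\]
Hence $(\log\log Z)'\le C_Rd(t)$ whenever $Z\ge2C_R/c_1$, and \eqref{d} gives $Z\le Z_R$ for a constant $Z_R$. Choose $\e_R$ so that $Z\le2Z_R$ implies both $\e|g|\le\frac12$ and $\rho\le1/\e$ for $\e\le\e_R$. A continuity argument gives $Z\le Z_R$ for all times. \qed

\section{Hydrodynamical limit}

In this section $G_\e$ are entropy solutions satisfying \eqref{E0}, and $\e\le T$ is small. By \eqref{ent},
\begin{equation}\label{bounds}
\sup_{t\le T}\|\gamma_\e(t)\|^2+\int_0^T\|q_\e\|^2dt\le C,\qquad{\rm meas}\,\Omega\le C\e^2.
\end{equation}
Constants may depend on the model, $E_0$ and $T$, but not on $\e$ or $K_\e$.

\subsection{Strong compactness}

Here we assume (S). A \emph{basis} is a set $I$ of $n+1$ indices whose velocities are affinely independent. A set of indices contains no basis exactly when its velocities lie in a hyperplane. Bases exist, by (SK) applied to $\phi=1$. Define
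\[
\mu(y)=\max_{I\text{ basis}}\ \min_{i\in I}|y_i|.
\]

\begin{lemma}\label{Lalg}
For every $\Lambda\ge1$ there is $\kappa\in(0,1/\Lambda]$ such that, with $\Delta$ evaluated at $G=(1+y)^2$,
\[
\kappa|y|\le|\Delta|+\mu(y)\qquad\text{for all }y\in[-1,\Lambda]^m.
\]
\end{lemma}

\begin{proof}
Otherwise there is a convergent sequence of nonzero vectors $y$ with $|\Delta|+\mu(y)=o(|y|)$. If the limit $y^*$ is nonzero, then $(1+y^*)^2$ violates (S). If it is zero, let $\phi$ be a limit point of $y/|y|$. Since $\Delta_c=\delta_cy+O(|y|^2)$, we get $\phi\in N$, $|\phi|=1$ and $\mu(\phi)=0$. This contradicts (SK).
\end{proof}

Chebyshev's inequality bounds the measure of $\{|y|\ge\eta\}$ by $C(\e/\eta)^2$. For $\mu(y)$ the exponent is better.

\begin{lemma}\label{LLW}
For $0<\eta\le\frac12$,
\[
{\rm meas}\{(t,x)\in(0,T)\times\R^n:\mu(y)\ge\eta\}\le C(\e/\eta)^{2+2/n}.
\]
\end{lemma}

\begin{proof}
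Use the time $\tau=t/\e$, so that $D_i=\partial_\tau+v_i\cdot\nabla$. Let $J\subset[0,T/\e]$ be an interval of length one, and put
\[
m_J=(\e/\eta)^2\Big(1+\int_J\|q\|\,d\tau\Big).
\]
Choose $\zeta\in C^1$ with $\zeta=0$ on $(-\infty,\eta/2]$, $\zeta=1$ on $[\eta,\infty)$ and $0\le\zeta'\le4/\eta$. Set $u_i^\pm=\zeta(\pm y_i)$. At every time $\int u_i^\pm dx\le C(\e/\eta)^2$, and \eqref{ren} reads
\begin{equation}\label{u}
\pm D_iu_i^\pm=\e\zeta'(\pm y_i)p_i+\e^3\zeta'(\pm y_i)r_i.
\end{equation}
Where $\zeta'(\pm y_i)\ne0$ we have $1+|y|\le C|y|/\eta$. Hence
\[
\int\e\zeta'(\pm y_i)|p_i|\,dx\le C\e\eta^{-2}\|y\|\,\|q\|\le C(\e/\eta)^2\|q\|.
\]
The last term of \eqref{u} is integrable and nonnegative. Integrating \eqref{u} over $J\times\R^n$ therefore bounds its $L^1$ norm by $Cm_J$ as well. For $u_i=u_i^++u_i^-$, the function
\[
\bar u_i(z)=\int_J\big(u_i+|D_iu_i|\big)(\tau,z+\tau v_i)\,d\tau
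\]
thus satisfies $\int\bar u_i\,dz\le Cm_J$.

By the fundamental theorem of calculus along characteristics, $u_i(\tau,x)\le\bar u_i(x-\tau v_i)$ almost everywhere in $J\times\R^n$. So, up to a null set, $|y_i|\ge\eta$ implies that $x-\tau v_i$ belongs to $Z_i=\{\bar u_i\ge1\}$, and ${\rm meas}\,Z_i\le Cm_J$.

The Loomis--Whitney inequality \cite{LW} bounds the $n$-th power of the measure of a set in $\R^{n+1}$ by the product of the measures of its $n+1$ coordinate projections. If $I$ is a basis, the vectors $(1,v_i)$, $i\in I$, are linearly independent. Taking them as coordinate directions, we get
\[
{\rm meas}\{(\tau,x):x-\tau v_i\in Z_i\text{ for all }i\in I\}\le C\prod_{i\in I}({\rm meas}\,Z_i)^{1/n}\le Cm_J^{1+1/n}.
\]
Since $1+1/n\le2$, the right side is at most $C(\e/\eta)^{2+2/n}\int_J(1+\|q\|^2)\,d\tau$. We sum over the bases and over unit intervals covering $[0,T/\e]$ with overlap at most two. Returning to the variable $t$ and using \eqref{bounds} gives the result.
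\end{proof}

\begin{lemma}\label{Lequi}
For $\Lambda\ge3$ and $\lambda\ge1$,
\[
\int_0^T\!\!\int|\gamma|^2\one_{|\gamma|>\lambda}\le C_\Lambda(\lambda^{-2/n}+\e^2)+\frac C{\log\Lambda}.
\]
In particular the left side tends to zero as $\e\to0$ and then $\lambda\to\infty$.
\end{lemma}

\begin{proof}
If $|y|>\Lambda$, the largest component satisfies $h(G_i)\ge G_i(\log G_i-1)\ge|y|^2\log\Lambda$. By \eqref{ent}, this region contributes at most $C/\log\Lambda$.

If $|y|\le\Lambda$, then $|\Delta|\le\frac12(1+\Lambda)\e^2|q|$. By Lemma \ref{Lalg}, either $|\gamma|\le C_\Lambda\e|q|$ or $\mu(y)\ge\kappa|y|/2$. The first case contributes at most $C_\Lambda\e^2$. We split the second case into the sets where $\sigma\le|\gamma|<2\sigma$, for $\sigma=\lambda,2\lambda,4\lambda,\dots$. On such a set $\mu(y)\ge\eta:=\kappa\e\sigma/4$. If the set is not empty, then $\eta\le\kappa\Lambda/2\le\frac12$. By Lemma \ref{LLW} it contributes at most $C_\Lambda\sigma^2\sigma^{-2-2/n}$. Summing over $\sigma$ completes the proof.
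\end{proof}

Let $\mathcal H_R$ be the Fourier projection in $x$ onto $\{|\xi|\ge R\}$.

\begin{lemma}\label{Lx}
We have $\lim_{R\to\infty}\limsup_{\e\to0}\int_0^T\|\mathcal H_R\gamma_\e\|^2dt=0$.
\end{lemma}

\begin{proof}
In this proof $L^p$ norms are taken in $(t,x)$. Choose $\beta\in C^1(\R)$ with $\beta(r)=r$ for $|r|\le1$, $0\le\beta'\le1$, and $\beta'=0$ for $|r|\ge2$. Let $1\le\lambda\le1/(2\e)$, and put $z=\lambda\beta(\gamma/\lambda)$, extended by zero for $t\notin[0,T]$. By \eqref{delta} and \eqref{bounds},
\begin{equation}\label{z}
\|\gamma-z\|_{L^2}+\|\delta z\|_{L^2}\le C\e\lambda+C\|\gamma\one_{|\gamma|>\lambda}\|_{L^2}.
\end{equation}
By \eqref{ren}, for $0<t<T$,
\[
|D_iz_i|\le C|q|+C(\e|\gamma||q|+\e^2|q|^2).
\]
The first term is bounded in $L^2$, and the second is $O(\e)$ in $L^1$. We integrate along characteristics and use $|z|\le2\lambda$ to convert the $L^1$ bound into an $L^2$ bound. This gives, for $0<\sigma\le1$,
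\[
\|z_i(t+\e\sigma,x+\sigma v_i)-z_i(t,x)\|_{L^2}^2\le C\sigma^2+C\lambda\e.
\]
Here the times within $\e$ of $0$ or $T$ contribute $O(\e)$, by \eqref{bounds}.

Let $\tilde z(\omega,\xi)$ be the Fourier transform in $(t,x)$, and let $\rho\ge1$. The mean of $|e^{{\rm i}\sigma r}-1|^2$ over $0<\sigma<1/\rho$ is at least $2(1-\sin1)$ when $|r|\ge\rho$. Plancherel's theorem therefore gives
\begin{equation}\label{nonres}
\int_{|\e\omega+v_i\cdot\xi|\ge\rho}|\tilde z_i|^2\,d\omega\,d\xi\le C\rho^{-2}+C\lambda\e.
\end{equation}
There is a constant $C_0$, depending only on the velocities, such that $|\xi|\le C_0\max_{i\in I}|\e\omega+v_i\cdot\xi|$ for every basis $I$. So for $|\xi|\ge R=C_0\rho$, the set $I_0=\{i:|\e\omega+v_i\cdot\xi|<\rho\}$ contains no basis. By (SK), for each of the finitely many such sets,
\[
|\phi|\le C\Big(|\delta\phi|+\max_{i\notin I_0}|\phi_i|\Big),\qquad\phi\in\mathbb C^m.
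\]
We apply this to $\phi=\tilde z(\omega,\xi)$ and use \eqref{z} and \eqref{nonres}:
\[
\|\mathcal H_R\gamma\|_{L^2}^2\le CR^{-2}+C\lambda\e+C\|\gamma\one_{|\gamma|>\lambda}\|_{L^2}^2.
\]
Now let $\e\to0$, then $\lambda\to\infty$ using Lemma \ref{Lequi}, and finally $R\to\infty$.
\end{proof}

\subsection{Passage to the limit}

The three lemmas of this subsection hold for every model. By \eqref{bounds} we may extract a subsequence such that $\gamma_\e\to g$ weakly $\star$ in $L^\infty(0,T;L^2)$, while $q_\e\to q$ and $\gamma_\e(0)\to g^{\rm in}$ weakly in $L^2$. By \eqref{fluct}, $g_\e-\gamma_\e=O(\e)$ in $L^1(\R^n)$, uniformly in $t$.

Let $\mathcal A=Pv\cdot\nabla$. This is a skew-adjoint operator on $L^2(\R^n,N)$ with kernel $X$. For $\chi\in C^1([0,T],H^\infty)$ with values in $N$, put $\psi=L^{-1}P^\perp v\cdot\nabla\chi$. The conservation laws and \eqref{L} give
\begin{equation}\label{cons}
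(g_\e,\chi)\Big|_{t_0}^t=\int_{t_0}^t\big[(g_\e,\partial_t\chi+\e^{-1}\mathcal A\chi)+\mathcal F_\e(\chi)\big],\qquad
\mathcal F_\e(\chi)=\frac14\int\sum_cB_c\,\delta_c\psi\,\frac{\delta_cg_\e}\e\,dx.
\end{equation}
These test functions are allowed by density, because $g_\e(t)$ is bounded in $L^1+L^2$. By \eqref{delta},
\begin{equation}\label{flux}
|\mathcal F_\e(\chi)|\le C(1+\|q_\e\|)\,\|v\cdot\nabla\chi\|_{L^2\cap L^\infty}.
\end{equation}

\begin{lemma}\label{Lt}
The limit $g$ is weakly continuous with values in $X$, and $g(0)=\Pi g^{\rm in}$. Moreover $(\gamma_\e,\chi)\to(g,\chi)$ uniformly on $[0,T]$ for $\chi\in X$, and in $L^2(0,T)$ for every $\chi\in L^2(\R^n,\R^m)$.
\end{lemma}

\begin{proof}
Write $L^2(\R^n,\R^m)=X\oplus Y\oplus L^2(\R^n,N^\perp)$. The three orthogonal projections are Fourier multipliers, so it suffices to treat $\chi\in H^\infty$ in each summand.

If $\chi\in X$, then $(g_\e,\chi)$ is uniformly $\frac12$-H\"older continuous by \eqref{cons} and \eqref{flux}. Ascoli's theorem gives uniform convergence. If $\chi$ takes values in $N^\perp$, then $|(\gamma_\e,\chi)|\le C\e(1+\|q_\e\|)$ by \eqref{delta}. All the assertions will follow once we show that $(\gamma_\e,\chi)\to0$ in $L^2(0,T)$ for $\chi\in Y$.

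The group $W(\tau)=e^{\tau\mathcal A}$ is unitary on every $H^s$. Use the test function $t'\mapsto W((t-t')/\e)\chi$ in \eqref{cons}. This gives
\[
(\gamma_\e(t),\chi)=\big(\gamma_\e(t_0),W((t-t_0)/\e)\chi\big)+O(\sqrt{t-t_0}+\e).
\]
Fix $\sigma>0$, cut $[0,T]$ into intervals of length $\e\sigma$ (the last may be shorter), and take for $t_0$ their left endpoints. We obtain
\[
\limsup_{\e\to0}\int_0^T(\gamma_\e,\chi)^2dt\le C\|\mathcal T_\sigma\|,\qquad\mathcal T_\sigma f=\frac1\sigma\int_0^\sigma(f,W(\tau)\chi)\,W(\tau)\chi\,d\tau.
\]
The square of the Hilbert--Schmidt norm of $\mathcal T_\sigma$ is
\[
\sigma^{-2}\int_0^\sigma\!\!\int_0^\sigma(W(\tau-\tau')\chi,\chi)^2\,d\tau\,d\tau'.
\]
By Wiener's theorem, it tends to zero as $\sigma\to\infty$ if the spectral measure of $\chi$ has no atom. There is none at $0$, because $\chi\perp X$. For $\lambda\ne0$, the polynomial $\xi\mapsto\det(P(v\cdot\xi)|_N-\lambda)$ is nonzero at $\xi=0$, so it vanishes only on a null set. Hence ${\rm i}\lambda$ is not an eigenvalue of $\mathcal A$.
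\end{proof}

\begin{lemma}\label{Llim}
We have $v\cdot\nabla g\in L^2((0,T)\times\R^n)$, and $\fa(g,g)\le\frac14\int\sum_cB_cq_c^2\,dx$ for almost every $t$. For $\chi\in C^1([0,T],X\cap H^\infty)$,
\begin{equation}\label{defect}
\Big|(g,\chi)\big|_0^t-\int_0^t\big[(g,\partial_t\chi)+\fb(g,\chi)-\fa(g,\chi)\big]\Big|\le C\limsup_{\e\to0}\int_0^t\!\!\int|\gamma_\e-g|^2|\nabla\chi|.
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{ren} by $2/\e$, with a fixed $\zeta$ equal to the identity near $0$. We have $2\zeta(y_i)/\e=\gamma_{\e,i}+O(\e|\gamma_\e|^2)$, and the right side equals
\[
w_i^{-1}\sum_{j,k,l}B_cq_{\e,c}+O(\e|\gamma_\e||q_\e|+\e^2|q_\e|^2).
\]
The errors tend to zero in $L^1$, so $w_iv_i\cdot\nabla g_i=\sum_{j,k,l}B_cq_c$. Now $q_c$ is symmetric under $i\leftrightarrow j$ and under $k\leftrightarrow l$, and it changes sign when the two pairs are exchanged. Therefore
\begin{equation}\label{qid}
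\frac14\sum_cB_cq_c\,\delta_c\psi=-\la\psi\,v\cdot\nabla g\ra\qquad\text{for all }\psi\in\R^m.
\end{equation}
The bound on $\fa(g,g)$ follows by taking $\psi=L^{-1}v\cdot\nabla g$ and using \eqref{L} and the Cauchy--Schwarz inequality.

Next insert \eqref{delta} into \eqref{cons}, where $\mathcal A\chi=0$. By \eqref{qid}, the term $q_\e$ contributes $-\fa(g,\chi)$ in the limit. The quadratic form $\Phi_c(\gamma_\e)$ is the sum of $\Phi_c(g)$, a term bilinear in $g$ and $\gamma_\e-g$, and $\Phi_c(\gamma_\e-g)$. The first contributes $\fb(g,\chi)$, by \eqref{Phi} and \eqref{L}. The second tends to zero by weak convergence. The third is $O(|\gamma_\e-g|^2)$. Finally $|\gamma_\e|^2\one_\Omega\le2|\gamma_\e-g|^2+2|g|^2\one_\Omega$, and $|g|^2\one_\Omega\to0$ in $L^1$ by \eqref{bounds}. This proves \eqref{defect}.
\end{proof}

\begin{lemma}\label{Lrel}
If $U\in X$ and $t_\e\to t$ in $[0,T]$, then
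\begin{equation}\label{rel}
\tfrac14\limsup_{\e\to0}\|\gamma_\e(t_\e)-U\|^2+\int_0^t\fa(g,g)\le E_0-(g(t),U)+\tfrac12\|U\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let first $U\in L^2\cap L^\infty$. Componentwise,
\[
(\sqrt G-e^{\e U/2})^2\le e^{\e U}h(Ge^{-\e U})=h(G)-\e^2Ug_\e+(e^{\e U}-1-\e U).
\]
Dividing by $\e^2$ and integrating, we get at every time
\begin{equation}\label{rel0}
\tfrac14\|\gamma_\e-U\|^2\le\e^{-2}H(G_\e)-(\gamma_\e,U)+\tfrac12\|U\|^2+O(\e),
\end{equation}
uniformly for $U$ bounded in $L^2\cap L^\infty$. For $U\in X\cap H^\infty$, inequality \eqref{rel} now follows from \eqref{ent}, Lemmas \ref{Lt} and \ref{Llim}, and weak lower semicontinuity of the $L^2$ norm. The general case follows by density.
\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{T2}.}
For fixed $R$ and $x$, each component of $(1-\mathcal H_R)(\gamma_\e-g)(t,x)$ is the scalar product of $(\gamma_\e-g)(t)$ with a fixed element of $L^2$. It is bounded uniformly in $(\e,t,x)$, and it tends to zero in $L^2(0,T)$ by Lemma \ref{Lt}. Dominated convergence in $x$ and Lemma \ref{Lx} give $\gamma_\e\to g$ in $L^2(0,T;L^2_{\rm loc})$. The convergence of $g_\e$ follows from \eqref{fluct}.

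For $\chi\in X\cap H^\infty$, the function $\nabla\chi$ is bounded and tends to zero at infinity. Hence the right side of \eqref{defect} vanishes, which is \eqref{weak}. Inequality \eqref{leray} is \eqref{rel} with $U=g(t)$. A diagonal argument handles global solutions. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
Here $g^{\rm in}=U_0$ and $E_0=\frac12\|U_0\|^2$. It suffices to show that $U\in C([0,T],X)$, that $U$ satisfies \eqref{leray} with equality, and that every limit point $g$ equals $U$. Indeed, \eqref{rel} then gives $\|\gamma_\e(t_\e)-U(t)\|\to0$ whenever $t_\e\to t$. In both cases integration by parts yields
\begin{equation}\label{bid}
\fb(U,U)=0,\qquad\fb(g,U)+\fb(U,g)=\fb(g-U,U).
\end{equation}

(a) The equation and interpolation give $U\in C([0,T],H^{s'})$ for $s'<s$, and $\partial_tU\in C([0,T],H^{-1})$. The energy equality follows from $\fb(U,U)=0$. Use a spatial mollification of $U$ in \eqref{defect}, and compute its time derivative from \eqref{NS}. Since $v\cdot\nabla g\in L^2$ and $\nabla U\in L^\infty$, we may remove the mollification:
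\[
\Big|(g,U)\big|_0^t-\int_0^t\big[\fb(g,U)+\fb(U,g)-2\fa(g,U)\big]\Big|\le C\limsup_{\e\to0}\int_0^t\|\gamma_\e-g\|^2.
\]
Let $\mathcal E(t)=\limsup\|\gamma_\e(t)-U(t)\|^2$, which is a bounded function. By Lemma \ref{Lt}, $\|g-U\|^2\le\mathcal E$. By Fatou's lemma the right side above is thus at most $C\int_0^t\mathcal E$. Combining this with \eqref{rel}, \eqref{bid} and the energy equality for $U$, we find
\[
\tfrac14\mathcal E(t)+\int_0^t\fa(g-U,g-U)\le-\int_0^t\fb(g-U,U)+C\int_0^t\mathcal E\le C\int_0^t\mathcal E.
\]
Gronwall's lemma gives $\mathcal E=0$, so $g=U$.

(b) Every limit point is a weak solution, by Theorem \ref{T2}. Put $V=X\cap H^1$. For $n\le2$ we have $\|f\|_{L^4}^2\le C\|f\|\,\|f\|_1$. Hence every weak solution lies in $L^2(0,T;V)$ and has its time derivative in $L^2(0,T;V')$. It is therefore continuous in $X$ and is an admissible test function \cite[Chapter III, Lemma 1.2]{Te}. This gives the energy equality. By \eqref{bid}, the difference $f=g-U$ of two weak solutions satisfies
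\[
\tfrac12\tfrac d{dt}\|f\|^2+\fa(f,f)=-\fb(f,U)\le C\|f\|\,\|f\|_1\|\nabla U\|.
\]
Coercivity of $\fa$ and Gronwall's lemma give $f=0$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
A bounded solution of \eqref{dvm} solves \eqref{eq} for all large $K$. It then equals $G^K$, by uniqueness of mild solutions.

For the second assertion, choose $K_\e$ so far along the sequence defining $G_\e$ that $g_\e^{K_\e}-g_\e\to0$ in $\mathcal D'$. This is possible because all the fluctuations are uniformly bounded in $L^1_{\rm loc}$, so countably many test functions suffice. By Theorem \ref{T2}, a subsequence of $g_\e$ converges in $\mathcal D'$ to a weak solution $g$ with the stated properties.

Suppose that $\|g_\e-g\|_{L^1(\mathcal B)}\ge2\eta>0$ along a further subsequence, for some compact set $\mathcal B$. By weak lower semicontinuity, we can choose $K_\e$ anew so that in addition $\|g_\e^{K_\e}-g\|_{L^1(\mathcal B)}\ge\eta$. By Theorem \ref{T2}, a subsequence of $g_\e^{K_\e}$ converges strongly in $L^1(\mathcal B)$, and its limit must be $g$. This is a contradiction. \qed

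\section{Example, I (Carleman and Broadwell models)}

We begin with the two models considered in \cite{B1}, with $M=1$. In both, $n=1$ and the velocities are distinct, so (S) concerns equilibria with at most one component different from $1$.

For the Carleman model, $v=(1,-1)$, $w=(1,1)$ and $Q_1=-Q_2=G_2^2-G_1^2$. Equilibria satisfy $G_1=G_2$, so (S) holds. The space $X$ consists of the functions $\rho(x)(1,1)$, and $L=4$ on $N^\perp$. System \eqref{NS} is $\partial_t\rho=\frac14\partial_x^2\rho$.

For the one-dimensional Broadwell model, $v=(1,\frac12,-\frac12,-1)$, $w=(\frac12,1,1,\frac12)$ and
\[
Q(G)=\tfrac B3(G_2G_3-G_1G_4)(2,-1,-1,2),\qquad B>0.
\]
If three components of an equilibrium equal $1$, so does the fourth, and (S) holds. The space $X$ consists of the functions $\rho(x)(1,-1,1,-1)$, and $L=2B$ on $N^\perp$. System \eqref{NS} is $\partial_t\rho=\frac1{4B}\partial_x^2\rho$. Theorems \ref{T1}--\ref{T3} justify both heat equations for all times and for data of any size.

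The planar Broadwell model behaves differently. Here $v_1=-v_3=(1,0)$, $v_2=-v_4=(0,1)$, $w_i=1$, and the only collision is $(1,3)\leftrightarrow(2,4)$. The invariant $(1,0,-1,0)$ violates (SK).

\begin{theorem}
For the planar Broadwell model there are smooth data, with $g_\e(0)$ bounded in $L^2\cap L^\infty$, such that no weak limit point of the fluctuations of corresponding entropy solutions is a weak solution of \eqref{NS}.
\end{theorem}

\begin{proof}
We have $X=\{u\cdot v:\nabla\cdot u=0\}$, and $v\cdot\nabla(u\cdot v)=\partial_1u_1\,(1,-1,1,-1)$ on $X$. Fix $0\ne\varphi\in C_c^\infty(\R^2)$, and put
\[
\Psi_\e=\e\varphi(x)\sin(x_2/\e),\qquad\chi_\e=(\partial_2\Psi_\e,-\partial_1\Psi_\e)\cdot v,\qquad G_\e(0)=1+\e\chi_\e.
\]
Both $\chi_\e\in X$ and $v\cdot\nabla\chi_\e$ are bounded in $L^2\cap L^\infty$. Moreover $\chi_\e\to0$ and $\chi_\e^2\to\frac12\varphi^2(1,0,1,0)$ weakly, and $\e^{-2}H(G_\e(0))=\frac12\|\chi_\e\|^2+O(\e)$.

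By \eqref{cons} and \eqref{flux}, $(g_\e(t),\chi_\e)\ge\|\chi_\e\|^2-C\sqrt t$. Then \eqref{rel0} gives
\[
\|\gamma_\e(t)-\chi_\e\|^2\le C(\sqrt t+\e).
\]
Hence every limit point satisfies $\|g(t)\|^2\le C\sqrt t$. Now take the fixed test function $\chi=(\partial_2\Psi,-\partial_1\Psi)\cdot v$, where $\Psi=\partial_1\partial_2(\varphi^2)\ne0$. We pass to the limit in \eqref{cons} as in Lemma \ref{Llim}, but compare $\gamma_\e$ with $\chi_\e$ in the quadratic terms. This yields
\[
(g(t),\chi)+\int_0^t\fa(g,\chi)=t\lim_{\e\to0}\fb(\chi_\e,\chi)+O(t^{5/4})=\frac t2\int\Psi^2dx+O(t^{5/4}).
\]
On the other hand, $g(0)=0$ and $\int_0^t\fb(g,\chi)=O(t^{3/2})$. So \eqref{weak} fails for small $t>0$.
\end{proof}

\section{Example, II (a model with $3^n$ velocities)}

Let $n\ge2$. We index the components by the velocities $v=(v^1,\dots,v^n)\in\{-1,0,1\}^n$, and take $\alpha=1$ and
\[
M(v)=w(v)=(2/3)^n\,4^{-|v|^2},
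\]
where $|v|$ is the Euclidean length. These are the usual lattice Boltzmann weights (see \cite{Gu}). They form a product probability with
\begin{equation}\label{mom}
\la v^av^b\ra=\tfrac13\delta_{ab},\qquad\la v^av^bv^{a'}v^{b'}\ra=\tfrac19(\delta_{ab}\delta_{a'b'}+\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{ba'}).
\end{equation}

We allow two kinds of collisions. In an \emph{exchange} $(v,v')\leftrightarrow(v_*,v_*')$, the particles swap their $a$-th components. A \emph{head-on} collision is $(z+e_a,z-e_a)\leftrightarrow(z+e_b,z-e_b)$, where $z^a=z^b=0$. Both conserve momentum and energy, so $M$ is a Maxwellian. We fix symmetric rates by requiring, in \eqref{L},
\begin{align*}
\la\phi L\phi\ra={}&\frac18\sum_a\sum_{v,v'}w(v)w(v')\big[\phi(v_*)+\phi(v_*')-\phi(v)-\phi(v')\big]^2\\
&+\frac1{8n}\sum_{a<b}\ \sum_{z^a=z^b=0}w(z)\big[\phi(z+e_a)+\phi(z-e_a)-\phi(z+e_b)-\phi(z-e_b)\big]^2.
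\end{align*}

\begin{lemma}\label{Lcube}
This model satisfies {\rm(S)}. The space $N$ is spanned by $1,v^1,\dots,v^n,|v|^2$, and $L\phi=\phi$ for every traceless quadratic form $\phi$.
\end{lemma}

\begin{proof}
Exchanges force an invariant to have the form $\sum_a\phi_a(v^a)$. Head-on collisions force all the $\phi_a$ to have the same second difference. This identifies $N$.

Let $G$ be an equilibrium equal to $1$ off the hyperplane $\xi\cdot v=\lambda$. Consider an axis $a$ such that $\xi_b\ne0$ for some $b\ne a$, and two values $r\ne r'$ in $\{-1,0,1\}$. There are velocities $v,v'$ off the hyperplane which differ only in that $v^a=r$ and $v'^a=r'$: at most two of the three values of the $b$-th component are excluded. Exchanging with $v$ shows that $G(z)$ is unchanged when $z^a=r'$ is replaced by $r$. So $G$ does not depend on the $a$-th component.

If this applies to every axis, then $G$ is constant and equals $1$. Otherwise $\xi$ is parallel to some $e_a$, and $G=f(v^a)$ with at least two values of $f$ equal to $1$. A head-on collision gives $f(1)f(-1)=f(0)^2$, so $f=1$. This proves (S).

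For $\phi=v^1v^2$, only the exchanges with $a=1,2$ contribute, and the bracket is $-(v^1-v'^1)(v^2-v'^2)$. By symmetry each of the two contributes $\frac48\la\phi\psi\ra$ to $\la\psi L\phi\ra$. Hence $L\phi=\phi$. For $\phi=\sum_a\lambda_a(v^a)^2$ with $\sum_a\lambda_a=0$, only head-on collisions contribute, and the bracket is $2(\lambda_a-\lambda_b)$. Since $w(z)=4w(z\pm e_a)$,
\[
\la\psi L\phi\ra=\frac1n\sum_{a<b}(\lambda_a-\lambda_b)\big\la((v^a)^2-(v^b)^2)\psi\big\ra=\la\phi\psi\ra.\qedhere
\]
\end{proof}

By \eqref{mom}, the elements of $X$ are
\[
g=3u\cdot v+\Theta\Big(|v|^2-\frac{n+2}3\Big),\qquad u,\Theta\in L^2,\quad\nabla\cdot u=0.
\]
Take $\chi=u'\cdot v$ with $\nabla\cdot u'=0$. Then $v\cdot\nabla\chi$ is a traceless quadratic form in $v$. Lemma \ref{Lcube}, \eqref{mom} and the symmetries of the cube give
\[
(g,\chi)=\int u\cdot u',\qquad\fb(g,\chi)=\int u\otimes u:\nabla u',\qquad\fa(g,\chi)=\frac13\int\nabla u:\nabla u'.
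\]
Since $L$ preserves parity in $v$, we also have $\|g\|^2\ge3\int|u|^2$ and $\fa(g,g)\ge\int|\nabla u|^2$. Theorem \ref{T2} and Corollary \ref{cor} now give the following.

\begin{theorem}
Let $u_0\in L^2(\R^n)$ be divergence free, and let $G_\e(0)$ converge entropically to $3u_0\cdot v$. Let $F_\e=MG_\e$ be global entropy solutions of this model, with any $K_\e\in[2,\infty]$, or generalized solutions. Then, along a subsequence, $\e^{-1}\sum_vvF_\e(v)$ converges strongly in $L^1_{\rm loc}([0,\infty)\times\R^n)$ to a weak solution of
\[
\partial_tu+\nabla\cdot(u\otimes u)+\nabla p=\tfrac13\Delta u,\qquad\nabla\cdot u=0,\qquad u(0)=u_0,
\]
which satisfies Leray's inequality
\[
\frac12\int|u(t)|^2+\frac13\int_0^t\!\!\int|\nabla u|^2\le\frac12\int|u_0|^2\qquad\text{for all }t\ge0.
\]
\end{theorem}

\end{document}
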